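# A short proof of the cover-time bounds for greedy random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orenshtein and Shinkar proved that greedy random walk covers the edges of complete graphs, of expanders of at least logarithmic degree, and of even-degree expanders of logarithmic girth in time linear in the number of edges. We give short, self-contained proofs of their bounds, in a stronger form and with explicit constants. The only spectral input is the variational definition of the gap, and no mixing estimate is used. We also include proofs of their hypercube and transience results.

## 1. Known results and what is new

A *greedy random walk* on a connected simple graph $G=(V,E)$ moves as follows. Call a vertex *live* if it is incident to an edge not yet traversed, and *dead* otherwise.

- From a live vertex the walk takes a *greedy step* along an untraversed edge. The edge is chosen by an arbitrary rule, which may be randomized and may depend on the past.
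- From a dead vertex it takes a *random step* to a uniformly chosen neighbour.

For finite $G$, let $n=|V|\ge2$ and $m=|E|$, and let $C$ be the number of steps needed to traverse every edge. Exactly $m$ of these steps are greedy. For regular $G$, let $P$ be the transition matrix of simple random walk, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$. Put
$$\gamma=1-\lambda_2,\qquad \lambda=\max_{i\ge2}|\lambda_i|,\qquad H_k=1+\tfrac12+\dots+\tfrac1k .$$

### Previous work

The main cover-time bounds of Orenshtein and Shinkar [1, Theorems 2.4 and 2.6] hold for every rule. They are
$$\mathbb E C\le m+O\Big(\frac{n\log n}{1-\lambda}\Big)\qquad\text{and}\qquad \mathbb E C\le m+O\Big(\frac{m\log n}{(1-\lambda)g}\Big).$$
The first is for regular graphs, and the second for regular graphs of even degree and girth $g$. They also prove $\mathbb EC\le m+(1+o(1))n\ln n$ on $K_n$, the bound $\mathbb EC=O(m)$ on even-dimensional hypercubes, and statement (d) below.

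Both displayed bounds rest on a lemma quoted from Broder and Karlin [2]: from any starting vertex, simple random walk hits a set $A$ in expected time $O\big((\log n+n/|A|)/(1-\lambda)\big)$.

Berenbrink, Cooper and Friedetzky [3] independently studied even-degree graphs. Their arXiv version states a girth bound for edge covering without proof. It proves a vertex-covering analogue using mixing estimates, contraction of vertex sets and an enumeration of connected subgraphs.

For the uniform rule on random $r$-regular graphs with $r\geq3$ fixed and odd, $\mathbb EC\sim\frac{r}{2(r-2)}n\ln n$ with high probability [4, 5]. So the order $n\log n$ in the first bound cannot be improved in general. I know of no simpler proofs of the two general bounds than those in [1].

### The result

**Theorem.** *The following hold for every rule and every starting vertex.*

**(a)** *If $G$ is finite and regular, then*
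$$\mathbb EC\le m+\frac{2n\lceil\log_2n\rceil}{\gamma}.$$
*On $K_n$, $\mathbb EC\le m+(n-1)H_{n-1}$.*

**(b)** *If $G$ is finite and regular, with even degree and girth $g$, then*
$$\mathbb EC\le m+\frac{9n\ln n}{\gamma g}.$$

**(c)** *On a hypercube of even dimension, $\mathbb EC\le33m$.*

**(d)** *If $G$ is infinite, all degrees are finite and even, and simple random walk on $G$ is transient, then the greedy walk almost surely visits each vertex finitely often. In particular this holds on $\mathbb Z^d$ for $d\ge3$.*

Since $\gamma\ge1-\lambda$, this contains all the results of [1] quoted above. Parts (a) and (b) also apply to bipartite graphs, where $\lambda=1$. The error term in (b) has $n$ in place of $m$, which saves a factor of the order of the degree.

### What is new

For (a), we do not estimate individual hitting times. The walk gets stuck at *distinct* vertices, so it suffices to bound a *sum* of hitting times over distinct starting points. Cauchy–Schwarz does this in three lines (Lemma 1), and the Broder–Karlin lemma is no longer needed.

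For (b), we use one union bound over at most $n^2$ paths. This replaces the Broder–Karlin lemma and the counting of phases in [1]. It follows the union-bound strategy of [3], but needs no mixing, contraction or subgraph enumeration.

The decomposition into runs in Section 2 and the computation for $K_n$ come from [1]. The parity coupling in Section 3 comes from [1, 3]. All are proved here. Parts (c) and (d) follow the route of [1] and are included for completeness.

### Notation

For simple random walk, let $T_A\ge0$ be the hitting time of a nonempty set $A$, and let $h_A(x)=\mathbb E_xT_A$. On a finite graph, $h_A$ is the unique solution of
$$h_A=0\ \text{ on }A,\qquad (I-P)h_A=1\ \text{ off }A. \tag{1}$$
Norms and inner products are Euclidean, and $\bar f=\frac1n\sum_xf(x)$. For regular $G$ the matrix $P$ is symmetric, so
$$\gamma\,\|f-\bar f\|^2\le\langle f,(I-P)f\rangle\qquad\text{for all }f:V\to\mathbb R. \tag{2}$$

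## 2. Arbitrary degree: proof of (a)

**Lemma 1.** *Let $G$ be finite and regular. If $A\neq\emptyset$ and $|S|\le|A|$, then $\sum_{x\in S}h_A(x)\le2n/\gamma$.*

*Proof.* Put $h=h_A$, $a=|A|$ and $\sigma=\|h-\bar h\|$. Since $h$ vanishes on $A$, we have $\sqrt a\,\bar h\le\sigma$. By (2) and (1),
$$\gamma\sigma^2\le\langle h,(I-P)h\rangle=n\bar h\le n\sigma/\sqrt a ,$$
so $\sqrt a\,\sigma\le n/\gamma$. By Cauchy–Schwarz,
$$\sum_{x\in S}h(x)\le|S|\,\bar h+\sqrt{|S|}\,\sigma\le2\sqrt a\,\sigma\le 2n/\gamma.\qquad\square$$

*Proof of (a).* Split the random steps before time $C$ into maximal runs of consecutive steps. Suppose run $i$ starts at $x_i$, when the set of live vertices is $A_i\neq\emptyset$. The live set does not change during a run, so the run is a simple random walk stopped on hitting $A_i$. Conditioning on the past at the start of each run gives
$$\mathbb EC=m+\mathbb E\sum_ih_{A_i}(x_i). \tag{3}$$
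The vertex $x_i$ dies on the greedy step just before run $i$. Hence the $x_i$ are distinct, and $V\supsetneq A_1\supsetneq A_2\supsetneq\cdots$.

We bound the sum in (3) for every outcome. Fix an integer $0\le j<\lceil\log_2n\rceil$, and consider the runs with $2^j\le|A_i|<2^{j+1}$, if there are any. There are at most $2^j$ of them. Let $S$ be the set of their starting points, and let $A$ be the smallest of their live sets. Then $|S|\le2^j\le|A|$, and $h_{A_i}\le h_A$ for each of these runs. By Lemma 1 they contribute at most $2n/\gamma$ in total. Summing over $j$ proves the first bound.

On $K_n$ the hitting times are geometric, so $h_{A_i}(x_i)=(n-1)/|A_i|$. The sizes $|A_i|$ are distinct, so the sum in (3) is at most $(n-1)H_{n-1}$. $\square$

## 3. Even degree: proofs of (b), (c) and (d)

### The parity coupling

Assume all degrees are even. Sample a simple random walk $Y_0,Y_1,\dots$ from the starting vertex, independently of the randomness used by the rule. Generate the greedy walk in stages $t=0,1,\dots$:

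> Starting at $Y_t$, take greedy steps for as long as possible (perhaps none). Then step to $Y_{t+1}$.

To see that this is a greedy random walk, suppose that at the start of stage $t$ every vertex meets an even number of untraversed edges. Whenever the greedy steps bring the walker to a vertex $v\ne Y_t$, it has used an odd number of these edges at $v$, so it can continue. It can therefore stop only at $Y_t$. If it stops, it has traversed a closed trail, so the parity condition persists. Moreover $Y_t$ is now dead, and $Y_{t+1}$ is a uniform neighbour of $Y_t$ given the past, as required.

*Proof of (d).* The walk leaves $v$ at most $\deg v$ times by a greedy step, and at most $|\{t:Y_t=v\}|$ times by a random step. The latter number is almost surely finite. $\square$

Now let $G$ be finite. After the greedy steps of stage $t$, the vertices $Y_0,\dots,Y_t$ are dead. The untraversed edges form a graph with even degrees. If any remain, they contain a cycle, and that cycle avoids $Y_0,\dots,Y_t$. Therefore
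$$C\le m+\tau,\qquad\text{where }\ \tau=\min\{t:\{Y_0,\dots,Y_t\}\text{ meets every cycle of }G\}. \tag{4}$$

### Large girth

The next estimate is standard, and goes back in essence to Ajtai, Komlós and Szemerédi [6].

**Lemma 2.** *If $G$ is finite and regular, then $\mathbb P_x(T_A>t)\le\sqrt n\,e^{-\gamma|A|t/n}$ for all integers $t\ge0$.*

*Proof.* We may assume $x\notin A$. Let $Q$ be $P$ with the rows and columns of $A$ deleted. If $f$ vanishes on $A$, then Cauchy–Schwarz gives $n\bar f^{\,2}\le(1-|A|/n)\|f\|^2$. Equivalently, $\|f-\bar f\|^2\ge\frac{|A|}n\|f\|^2$. Applying this and (2) to $|f|$ gives
$$|\langle f,Qf\rangle|\le\langle|f|,P|f|\rangle\le(1-\gamma|A|/n)\,\|f\|^2.$$
As $Q$ is symmetric, $\|Q\|\le e^{-\gamma|A|/n}$. Finally, $\mathbb P_x(T_A>t)=(Q^t\mathbf 1)(x)\le\sqrt n\,\|Q\|^t$. $\square$

*Proof of (b).* Every cycle contains a path with $\lceil g/2\rceil$ vertices. Such a path is determined by its endpoints, since the union of two of them with the same endpoints would contain a cycle shorter than $g$. So there are at most $n^2$ such paths. If $\tau>t$, then $Y_0,\dots,Y_t$ all avoid one of them. By Lemma 2,
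$$\mathbb P(\tau>t)\le n^{5/2}e^{-\gamma gt/(2n)}.$$
Hence
$$\mathbb E\tau\le1+\int_0^\infty\min\{1,\,n^{5/2}e^{-\gamma gt/(2n)}\}\,dt=1+\frac{n(5\ln n+2)}{\gamma g}\le\frac{9n\ln n}{\gamma g},$$
where we used $\gamma g\le2n$ and $n\ge3$. Now apply (4). $\square$

### The hypercube

*Proof of (c).* Let $V=\{0,1\}^d$ with $d\ge2$ even, so $n=2^d$ and $m=nd/2$. The time $\tau$ is at most the vertex cover time of $Y$, whose mean is well known to be $O(nd)$. Here is a direct verification.

For $J\subseteq\{1,\dots,d\}$, put $\chi_J(x)=(-1)^{\sum_{i\in J}x_i}$. Then $(I-P)\chi_J=\frac{2|J|}d\chi_J$, and $\sum_{J\ne\emptyset}\chi_J(x)=-1$ for $x\neq0$. So (1) gives
$$h_{\{0\}}=\sum_{J\ne\emptyset}\frac d{2|J|}(1-\chi_J)\le\sum_{k=1}^d\binom dk\frac dk\le2\sum_{k=1}^d\binom{d+1}{k+1}\le4n.$$
By symmetry and Markov's inequality, $8n$ steps from any start miss a given vertex with probability at most $1/2$. The Markov property and a union bound give $\mathbb P(\tau>8nj)\le\min\{1,2^{d-j}\}$ for integers $j\ge0$. Thus $\mathbb E\tau\le8n(d+2)\le32m$, and (4) finishes the proof. $\square$

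This completes the proof of the Theorem.

## Appendix: a sharper constant in (a)

Nothing above depends on this appendix. Replacing the dyadic grouping by a telescoping sum merges the two statements of (a) into one.

**Proposition.** *On every finite connected regular graph, and for every rule,*
$$\mathbb EC\le m+\frac{nH_{n-1}}{\gamma}.$$

On $K_n$ we have $\gamma=n/(n-1)$, so this is exactly the complete-graph bound in (a).

*Proof.* Fix an outcome in (3), and set $A_0=V$. Since $x_i\in A_{i-1}\setminus A_i$, we can list the vertices as $v_1,\dots,v_n$ so that each $A_i$ with $i\ge1$ is an initial segment followed immediately by $x_i$. Put $h_a=h_{\{v_1,\dots,v_a\}}$ and $\mu_a=\bar h_a$, so that $\mu_n=0$. For $a<n$ put $c_a=h_a(v_{a+1})\ge0$. It suffices to show that $\sum_{a<n}c_a\le nH_{n-1}/\gamma$.

The function $h_a-\mu_a$ has sum zero and equals $-\mu_a$ at $v_1,\dots,v_a$. Its squared norm is therefore at least $a\mu_a^2+(a\mu_a)^2/(n-a)$. By (1) and (2), its squared norm is at most $n\mu_a/\gamma$. Hence
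$$\mu_a\le(n/a-1)/\gamma. \tag{5}$$

Let $u=h_a-h_{a+1}$. By (1), $\langle h_{a+1},(I-P)h_a\rangle=n\mu_{a+1}$, and so $\langle u,(I-P)u\rangle=n(\mu_a-\mu_{a+1})$. Also $u$ vanishes at $v_1,\dots,v_a$ and equals $c_a$ at $v_{a+1}$, so
$$\|u-\bar u\|^2\ge a\bar u^2+(c_a-\bar u)^2\ge\frac a{a+1}\,c_a^2.$$
Now (2), summation by parts and (5) give
$$\sum_{a<n}a\,c_a^2\le\frac n\gamma\sum_{a<n}(a+1)(\mu_a-\mu_{a+1})=\frac n\gamma\Big(\mu_1+\sum_{a<n}\mu_a\Big)\le\frac{n^2H_{n-1}}{\gamma^2}.$$
By Cauchy–Schwarz, $\big(\sum_{a<n} c_a\big)^2\le H_{n-1}\sum_{a<n} a\,c_a^2\le(nH_{n-1}/\gamma)^2$. $\square$
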